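\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=1in]{geometry}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{Lipschitz Embeddings of Random Fields via Lipschitz Percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Basu, Sidoravicius and Sly proved that a field of independent fair bits on $\Z^2$ almost surely has an injective Lipschitz embedding into an independent copy. We give a short, self-contained proof, valid in every dimension. The embedding is read off from a Lipschitz surface in a dependent percolation model, and a multi-scale argument on a fixed grid rules out the paths that could obstruct this surface.
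\end{abstract}

\section{Introduction}

Given binary fields $\mathbb{X}=\{X_v\}_{v\in\Z^d}$ and $\mathbb{Y}=\{Y_v\}_{v\in\Z^d}$, an \textbf{$M$-embedding} of $\mathbb{X}$ in $\mathbb{Y}$ is an injection $\phi:\Z^d\to\Z^d$ with $Y_{\phi(v)}=X_v$ and $\|\phi(v)-\phi(v')\|_2\le M\|v-v'\|_2$ for all $v,v'$. Basu, Sidoravicius and Sly \cite{BSS} showed that one random field can be embedded in another in this sense. The purpose of this paper is to give a much simpler proof of their theorem.

\begin{maintheorem}\label{t:main}
For every $d\ge1$ there is $M=M(d)$ with the following property. If $\mathbb{X}$ and $\mathbb{Y}$ are independent fields of i.i.d.\ $\mathrm{Ber}(\frac12)$ variables on $\Z^d$, then almost surely there is an $M$-embedding of $\mathbb{X}$ in $\mathbb{Y}$.
\end{maintheorem}

The main theorem of \cite{BSS} is the case $d=2$, and its authors point out that their method adapts to $d>2$. Here the dimension affects only the constants, so we treat all $d$ together. No result from the literature is assumed.

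\subsection{Related Works}

The question for increasing maps in one dimension is due to Grimmett, Liggett and Richthammer \cite{GLR}. It was settled by Basu and Sly \cite{BS} and by G\'acs \cite{Gacs}, using different multi-scale schemes. The proof in \cite{BSS}, which is the only one we know of for $d\geq 2$, extends the scheme of \cite{BS}. It uses blocks of random shape with randomly perturbed boundaries, several families of bi-Lipschitz maps between them, and a four-case analysis of embedding probabilities. The randomness of $\mathbb{X}$ is essential: by a theorem of Grimmett and Holroyd \cite{GH}, a constant field cannot be embedded in $\mathbb{Y}$.

We keep several ideas from \cite{BS,BSS}: the initial blocking of $\mathbb{Y}$, the doubly exponential scales, the power law tail for the difficulty of a region, and the use of many independent trials with the unused trial locations kept good. Our rich cells are a version of the airports of \cite{BSS}, and are obtained by the same kind of union bound. Our defects and keys correspond to the walls and holes of \cite{Gacs}, and our weights are similar in spirit to the ranks in \cite{Gacs} and the masses in \cite{KLSV}.

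The duality between Lipschitz surfaces and paths is due to Dirr, Dondl, Grimmett, Holroyd and Scheutzow \cite{DDGHS}, who used it for independent percolation. Gracar and Stauffer \cite{GS} combined it with multi-scale analysis in a different dependent model. Finally, the logarithms of our weights obey a variant of the recursion studied by Derrida and Retaux \cite{DR}.

\subsection{Outline of the proof}

After grouping $\mathbb{Y}$ into blocks, we look only for maps of the form $v\mapsto v+f(v)\one$, where $\one=(1,\dots,1)$ and $f$ is integer valued with slope about $\frac12$ or less. The graph of $f$ has to avoid a random set of closed sites in $\Z^d\times\Z$. Such an $f$ exists unless certain paths, which descend freely but climb only through closed sites, reach arbitrarily large heights. Hence we never have to construct, extend or glue maps. We only have to stop paths, and this is a local task.

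We divide both fields into deterministic nested cubes, called cells. Each cell is good or bad and carries a weight, and both depend only on the letters inside it, so that disjoint cells are independent. A group of bad cells in one field may help a path to climb, but only until it faces a suitable pattern in the other field, called a key. We prove three estimates by induction on the scale.
\begin{itemize}
\item A path through good cells cannot climb far. It meets a bounded number of bad cells of the previous scale, so a long climb must follow one small group of them, and it then runs into a key.
\item The weights have a small $m$-th moment. This is a short computation, since the weight of a bad cell is essentially the product of the weights of its subcells divided by a large number.
\item The probability of a key is at least the inverse of the weight. The division just mentioned is paid for by trying many heights for each key of the previous scale.
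\end{itemize}

\subsubsection{Parameters}

Set
\[
\alpha=2^{d+1}+d+5,\qquad m=\alpha^2d+1,\qquad k_0=2^{d+2}\alpha .
\]
Let $L_0$ be a large even integer, depending only on $d$. Put $H_0=1$ and, for $j\ge0$,
\[
L_{j+1}=L_j^{\alpha},\qquad H_{j+1}=L_j^{\alpha-2},\qquad K_j=L_j^{\alpha-4},\qquad \sigma_j=(12k_0)^{j+1}.
\]
Note that $H_j\le L_j$. Since $\sigma_j$ grows only exponentially, for any $C=C(d)$ we may assume that $C\sigma_j^C\le L_j$ for all $j$. Inequalities that hold for this reason are used without comment. From now on $|\cdot|$, distances and diameters refer to the $\ell^\infty$ norm.

\subsection*{Organization of the paper}

Section~\ref{s:structure} contains the definitions. Section~\ref{s:rec} lists the three estimates and derives Theorem~\ref{t:main} from them. Their inductive steps occupy Sections~\ref{s:paths}, \ref{s:tail} and~\ref{s:keys}.

\section{The Multi-scale Structure}\label{s:structure}

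\subsection{Sites and Paths}

Let $M_0\ge3$ be an integer, to be chosen after $L_0$, and let $B_u=M_0u+\{0,\dots,M_0-1\}^d$ for $u\in\Z^d$. Put $\eta_u=*$ if both digits occur at least twice in $(Y_w)_{w\in B_u}$. Otherwise exactly one digit occurs at least twice, and we let $\eta_u$ be that digit. Put $\xi_v=X_v$. Then $\xi$ and $\eta$ are independent i.i.d.\ fields, and $\P(\eta_u\ne *)\to0$ as $M_0\to\infty$. These are the two fields we work with. The definitions below make sense for arbitrary configurations $\xi\in\{0,1\}^{\Z^d}$ and $\eta\in\{0,1,*\}^{\Z^d}$.

A \textbf{site} is a point $(v,h)\in\Z^d\times\Z$. It has \textbf{height} $h$, \textbf{$\xi$-position} $v$ and \textbf{$\eta$-position} $v+h\one$. It is \textbf{open} if $\eta_{v+h\one}\in\{\xi_v,*\}$, and \textbf{closed} otherwise.

\begin{definition}[Paths]
A \textbf{path} is a finite sequence of sites in which each step goes either from a closed site $(v,h)$ up to $(v,h+1)$, or from any site $(v,h)$ down to a site $(v',h-1)$ with $|v-v'|\le2$. Its \textbf{span} is the diameter of its set of heights. Its \textbf{width} is the larger of the diameters of its set of $\xi$-positions and its set of $\eta$-positions. For integers $a<b$, a \textbf{crossing} of $[a,b]$ is a path from height $a$ to height $b$ with all heights in $[a,b]$.
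\end{definition}

A step changes each position by at most $3$. A path that is at height at most $a$ and later at height at least $b$ contains a crossing of $[a,b]$. A path remains a path if each field is altered away from the positions of the path in that field.

The surface $f$ in the next lemma is essentially that of \cite{DDGHS}.

\begin{lemma}\label{l:dual}
Let $f(v)$ be the supremum of the $h$ such that some path starts at height $0$ and ends at $(v,h)$. If $f(v)<\infty$ for all $v$, then $\mathbb{X}$ has a $3\sqrt d\,M_0$-embedding in $\mathbb{Y}$.
\end{lemma}

\begin{proof}
One-site paths show that $f\ge0$. The site $(v,f(v))$ is open, since otherwise we could append an up step. Appending a down step shows that $f(v')\ge f(v)-1$ when $|v-v'|\le2$. Hence $|f(v)-f(v')|\le\lceil |v-v'|/2\rceil$ for all $v,v'$.

Let $\psi(v)=v+f(v)\one$. If $\psi(v)=\psi(v')$, then $v'-v=s\one$ with $|s|\le\lceil |s|/2\rceil$, so $|s|\le1$. Thus $\psi$ is at most two-to-one. As $(v,f(v))$ is open, the digit $X_v$ occurs at least twice in the block $B_{\psi(v)}$. We can therefore choose distinct points $\phi(v)\in B_{\psi(v)}$ with $Y_{\phi(v)}=X_v$. For $v\ne v'$,
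\[
|\phi(v)-\phi(v')|\le M_0\bigl(|\psi(v)-\psi(v')|+1\bigr)\le 3M_0|v-v'|.\qedhere
\]
\end{proof}

\subsection{Cells, Defects and Keys}

A \textbf{$j$-cell} is a cube $L_ju+\{0,\dots,L_j-1\}^d$ with $u\in\Z^d$. A set of diameter less than $L_j$ meets at most $2^d$ of them. If $A$ is a finite union of $j$-cells, let $n_j(A)$ be their number and let $N_j(A)$ be the set of points within distance $L_j$ of $A$. This set is a union of at most $3^dn_j(A)$ $j$-cells. A \textbf{pattern} is the restriction of a configuration to a finite set.

In Section~\ref{s:good} each $j$-cell $Q$ of each field will be declared good or bad and given a weight $W_j(Q)\ge1$. Both depend only on the pattern of that field on $Q$, by rules that are invariant under translation by $L_j\Z^d$. For a union $A$ of $j$-cells of one field, $W_j(A)$ is the product of their weights. A site \textbf{visits} a cell of $\xi$ if its $\xi$-position lies in that cell, and likewise for $\eta$. A path visits the cells that its sites visit. It is \textbf{$j$-good} if it visits no bad $j$-cell of either field.

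\begin{definition}[Defects and keys]
Let $A$ be a nonempty finite union of $j$-cells. A \textbf{$j$-defect} with \textbf{core} $A$ and \textbf{domain} $U=N_j(A)$ is a pattern $\pi$ of one of the fields on $U$ whose bad $j$-cells are exactly those in $A$. It is \textbf{light} if $W_j(A)\le L_j^{2^{d+1}}$.

A pattern $\kappa$ of the other field on $U$ is a \textbf{key} for $\pi$ if, for all pairs of configurations extending $\pi$ and $\kappa$, every crossing of $[0,H_j]$ visits a bad $j$-cell (of either field) outside $U$.
\end{definition}

A key may itself contain bad cells. For $t\in L_j\Z$, we say that a field \textbf{holds a key} for $\pi$ on $U+t\one$ if its pattern there, translated back to $U$, is a key for $\pi$.

\begin{observation}\label{o:key}
Let $t\in L_j\Z$. Suppose that the pattern of $\eta$ on $U$ is a $j$-defect and that $\xi$ holds a key for it on $U'=U-t\one$. Then every crossing of $[t,t+H_j]$ visits a bad $j$-cell of $\eta$ outside $U$ or a bad $j$-cell of $\xi$ outside $U'$. The same holds with $\xi$ and $\eta$ exchanged and $U'=U+t\one$.
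\end{observation}

To see this, translate the field that holds the key so that $U'$ moves to $U$. Paths are then carried to paths by $(v,h)\mapsto(v+t\one,h-t)$ in the first case and by $(v,h)\mapsto(v,h-t)$ in the second. In the inductive step, the sign in $U'$ is the only difference between the two fields.

\subsection{Good Cells and Weights}\label{s:good}

Good cells always have weight $1$. Every $0$-cell of $\xi$ is good. A $0$-cell of $\eta$ is good if all its letters are $*$, and otherwise it is bad and has weight $L_02^{L_0^d}$. Now suppose that level $j$ has been defined.

\begin{definition}[Rich cells]
A $(j+1)$-cell $Q$ of a field is \textbf{rich} if the following holds for every light $j$-defect $\pi$ of the other field, that is, for every possible such pattern. If $U$ is the domain of $\pi$ and the sets $U+t\one$, $t=0,L_j,\dots,(K_j-1)L_j$, all lie in $Q$, then the field holds a key for $\pi$ on one of them.
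\end{definition}

By translating $\pi$, the same then holds for any $K_j$ consecutive multiples $t$ of $L_j$.

\begin{definition}[Good cells]
A $(j+1)$-cell $Q$ is \textbf{good} if it is rich and $W_j(Q)\le L_j^2$. Otherwise it is \textbf{bad}, and
\[
W_{j+1}(Q)=\max\{L_j,\;W_j(Q)/L_j\}.
\]
\end{definition}

\begin{observation}\label{o:few}
Every bad $j$-cell has weight at least $L_j^{1/\alpha}$. Hence a good $(j+1)$-cell contains at most $2\alpha=k_0/2^{d+1}$ bad $j$-cells, and the core of a light $j$-defect has at most $k_0$ cells.
\end{observation}

\section{Recursive Estimates}\label{s:rec}

The estimates at level $j$ are the following. The first two concern the random fields, and the third is deterministic.

\begin{itemize}
\item \textbf{Tail Estimate:} For a $j$-cell $Q$ of either field,
\begin{equation}\label{e:tail}
\E\bigl[W_j(Q)^m;\ Q\text{ is bad}\bigr]\le L_{j+1}^{-d}.
\end{equation}
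\item \textbf{Key Estimate:} For every $j$-defect $\pi$ of either field, with core $A$ and domain $U$,
\begin{equation}\label{e:key}
\P(\text{the other field holds a key for $\pi$ on $U$})\ge 8^{n_j(A)}/W_j(A).
\end{equation}
\item \textbf{Path Estimate:} For all configurations $\xi$ and $\eta$,
\begin{gather}
\text{no crossing of an interval of length $H_j$ is $j$-good;}\label{e:climb}\\
\text{for $s\ge H_j$, a $j$-good path of span at most $s$ has width at most $\sigma_js$.}\label{e:width}
\end{gather}
\end{itemize}
Since $m\ge\alpha$, \eqref{e:tail} and Observation~\ref{o:few} give
\begin{equation}\label{e:bad}
\P(Q\text{ is bad})\le L_j^{-1}L_{j+1}^{-d}.
\end{equation}
In particular, each field has at least one good pattern on a $j$-cell.

\begin{theorem}[Recursive Theorem]\label{t:rec}
Let $L_0$ be large enough in terms of $d$, and let $M_0\geq 3$ be arbitrary. If \eqref{e:tail}--\eqref{e:width} hold at level $j$, then they hold at level $j+1$.
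\end{theorem}

The proof is given in Sections~\ref{s:paths}--\ref{s:keys}. The induction starts as follows.

\begin{theorem}\label{t:base}
If $M_0$ is large enough in terms of $d$ and $L_0$, then \eqref{e:tail}--\eqref{e:width} hold at level $0$.
\end{theorem}

\begin{proof}
The weight of a bad $0$-cell does not depend on $M_0$, and its probability tends to $0$ as $M_0\to\infty$. This gives \eqref{e:tail}.

Only $\eta$ has $0$-defects. Given one, $\xi$ agrees with all its letters other than $*$ with probability at least $2^{-n_0(A)L_0^d}=L_0^{n_0(A)}/W_0(A)$. In that case $\xi$ holds a key. Indeed, a crossing of $[0,1]$ starts at a closed site $(v,0)$, and then $\eta_v\ne *$ and $v\notin U$. This gives \eqref{e:key}.

All sites of a $0$-good path are open, so it makes only down steps. This gives \eqref{e:climb}, and also \eqref{e:width} because $\sigma_0\ge3$.
\end{proof}

\subsection{Proof of the Main Theorem}

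\begin{proof}[Proof of Theorem~\ref{t:main}]
Choose $L_0$ and then $M_0$ so that the estimates hold at all levels. Let $\Lambda_j=\{-L_j,\dots,L_j-1\}^d$. By \eqref{e:bad}, the probability that $\Lambda_{j+1}$ contains a bad $j$-cell of either field is at most $2^{d+1}/L_j$. By the Borel--Cantelli lemma, almost surely there is $j_0$ such that this happens for no $j\ge j_0$.

Consider a path from height $0$ to a site $(0,h)$ with $h>0$. By starting it at its last visit to height $0$, we may assume that its heights are nonnegative. Let $j\ge j_0$ be minimal such that all its positions lie in $\Lambda_{j+1}$. The path is $j$-good, so its heights are less than $H_j$ by \eqref{e:climb}, and its width is at most $\sigma_jH_j$ by \eqref{e:width}. All its positions are therefore within $(\sigma_j+1)H_j<L_j$ of the origin, and so lie in $\Lambda_j$. Minimality forces $j=j_0$. Hence $h<H_{j_0}$, and $f(0)<\infty$.

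By translation invariance, almost surely $f(v)<\infty$ for all $v$, and Lemma~\ref{l:dual} applies.
\end{proof}

For the rest of the paper we assume \eqref{e:tail}--\eqref{e:width} at level $j$ and write
\[
L=L_j,\qquad K=K_j,\qquad H=H_{j+1}=KL^2,\qquad D=HL,\qquad\text{so that } L_{j+1}=DL.
\]

\section{Estimates for Paths}\label{s:paths}

\begin{lemma}\label{l:local}
Let $L\le s\le 2H$. A $(j+1)$-good path of span at most $s$ visits at most $k_0$ bad $j$-cells and has width at most $3k_0\sigma_js$.
\end{lemma}

\begin{proof}
Suppose first that the width is less than $L_{j+1}$. Then the path visits at most $2^d$ $(j+1)$-cells of each field, and so at most $k_0$ bad $j$-cells in all, by Observation~\ref{o:few}. If it visits none, \eqref{e:width} bounds the width. Otherwise apply \eqref{e:width} to its maximal $j$-good subpaths. This shows that the positions of each site are within $\sigma_js+3$ of those of a site visiting a bad $j$-cell. Two sites visiting the same $j$-cell have $\xi$-positions within $L+s\le2s$ of each other. So the $\xi$-positions of the path are covered by $k_0$ sets of diameter at most $2\sigma_js+2s+6$. As they move by at most $3$ in a step, their diameter is at most
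\[
k_0(2\sigma_js+2s+9)\le3k_0\sigma_js.
\]
The same holds for the $\eta$-positions.

This bound is less than $L_{j+1}-3$, and one more step adds at most $3$ to the width. By induction on the number of steps, the width therefore never reaches $L_{j+1}$.
\end{proof}

For $0\le i\le k_0$ put $\ell_i=(24dk_0\sigma_j)^iKL$. These are multiples of $L$, and $KL\le\ell_i\le H$.

\begin{lemma}\label{l:climb}
For $0\le i\le k_0$, a $(j+1)$-good crossing of an interval of length $\ell_i$ visits more than $i$ bad $j$-cells.
\end{lemma}

\begin{proof}
For $i=0$ this follows from \eqref{e:climb}. Let $i\ge1$, and suppose that a $(j+1)$-good crossing $\gamma$ of $[a,a+\ell_i]$ visits at most $i$ bad $j$-cells. Put $\rho=3k_0\sigma_j\ell_{i-1}$, so that $\ell_i=8d\rho$. Call a subpath of $\gamma$ a \emph{short crossing} if it is a crossing of an interval of length $\ell_{i-1}$. By induction, $\gamma$ visits exactly $i$ bad $j$-cells and every short crossing visits all of them. By Lemma~\ref{l:local}, a short crossing has width at most $\rho$.

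\medskip\noindent\textbf{Case 1: $\gamma$ visits bad $j$-cells of both fields.}
The path $\gamma$ begins with a short crossing and ends with one. Both visit a given bad $j$-cell of $\xi$, so the $\xi$-positions of the endpoints of $\gamma$ are within $2\rho+L$ of each other. The same is true of their $\eta$-positions. Their heights then differ by at most $4\rho+2L<\ell_i$, a contradiction.

\medskip\noindent\textbf{Case 2: all the bad $j$-cells visited belong to one field.}
Say this field is $\eta$; for $\xi$, exchange the fields and replace $U-t\one$ by $U+t\one$ below. Let $A$ be the union of these cells and let $U=N_j(A)$. A short crossing visits all of $A$'s cells, so $U$ has diameter at most $\rho+4L$, and $A$ is covered by at most $2^d$ good $(j+1)$-cells. Hence $W_j(A)\le L^{2^{d+1}}$.

We first find a range of heights at which $U$ faces a single $(j+1)$-cell of $\xi$. Let $a'$ be the least multiple of $L$ with $a'\ge a$. For $r=0,\dots,d$ put
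\[
I_r=[a'+4r\rho,\;a'+4r\rho+\ell_{i-1}]\subseteq[a,a+\ell_i],\qquad S_r=\bigcup_{t\in I_r\cap\Z}(U-t\one).
\]
Then $S_r=S_0-4r\rho\one$, and $S_0$ has diameter at most $2\rho$. So in each coordinate the sets $S_r$ occupy disjoint intervals, all inside an interval of length $\ell_i<L_{j+1}$. At most one of them straddles a boundary between $(j+1)$-cells in that coordinate. There are $d+1$ sets and $d$ coordinates, so some $S_r$ lies in a single $(j+1)$-cell $Q$. A short crossing of $I_r$ has a site with $\eta$-position in $A$, and the $\xi$-position of this site lies in $S_r$. Thus $\gamma$ visits the cell $Q$ of $\xi$, which is therefore good, and in particular rich.

Replace the pattern of $\eta$ on each bad $j$-cell in $U\setminus A$ by a good pattern. These cells are not visited, so $\gamma$ is still a path. Now the pattern of $\eta$ on $U$ is a light $j$-defect. Since $Q$ is rich and $\ell_{i-1}\ge KL$, the field $\xi$ holds a key for it on $U-t\one$ for some $t\in L\Z$ with $[t,t+H_j]\subseteq I_r$. But $\gamma$ contains a crossing of $[t,t+H_j]$ and visits no bad $j$-cells other than those of $A$. This contradicts Observation~\ref{o:key}.
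\end{proof}

\begin{proof}[Proof of \eqref{e:climb} and \eqref{e:width} at level $j+1$]
A $(j+1)$-good crossing of an interval of length $H\geq\ell_{k_0}$ would visit more than $k_0$ bad $j$-cells by Lemma~\ref{l:climb}, and at most $k_0$ by Lemma~\ref{l:local}. This proves \eqref{e:climb}.

Now take a $(j+1)$-good path of span at most $s$, where $s\ge H$, starting at height $h$. Cut it at its first visits to the heights $h-H,h-2H,\dots$. This gives at most $s/H+1\le2s/H$ pieces. No piece goes more than $H$ below its starting height, and by what we have just proved none goes $H$ above it. By Lemma~\ref{l:local} each piece has width at most $6k_0\sigma_jH$. The whole path thus has width at most $12k_0\sigma_js=\sigma_{j+1}s$.
\end{proof}

\section{Tail Estimates}\label{s:tail}

\begin{observation}\label{o:trials}
If $U$ is a union of $n\geq 1$ $j$-cells, there is $T\subseteq\{0,L,\dots,(K-1)L\}$ with $\#T\ge K/n^2$ such that the sets $U+t\one$, $t\in T$, are disjoint. The sets $U-t\one$, $t\in T$, are then disjoint too.
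\end{observation}

Indeed, $U$ meets $U+t\one$ for at most $n^2$ values of $t\in L\Z$, so $T$ can be chosen greedily.

\begin{lemma}\label{l:rich}
A $(j+1)$-cell of either field is rich with probability at least $1-e^{-L}$.
\end{lemma}

\begin{proof}
A light $j$-defect has at most $k_0$ cells in its core and at most $3^dk_0$ in its domain. So the number of light $j$-defects with domain in the given cell is at most $L^{\alpha dk_0}\,3^{3^dk_0L^d}$. For each of them, Observation~\ref{o:trials} provides at least $K/(3^dk_0)^2$ disjoint translates of the domain. These hold keys independently, each with probability at least $L^{-2^{d+1}}$ by \eqref{e:key}. Since $K=L^{2^{d+1}+d+1}$, the cell fails to be rich with probability at most
\[
L^{\alpha dk_0}\,3^{3^dk_0L^d}\exp\bigl(-L^{d+1}/(3^dk_0)^2\bigr)\le e^{-L}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of \eqref{e:tail} at level $j+1$]
A $(j+1)$-cell $Q$ consists of at most $L_{j+1}^d$ independent $j$-cells, so \eqref{e:tail} gives
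\[
\E\, W_j(Q)^m\le(1+L_{j+1}^{-d})^{L_{j+1}^d}\le e.
\]
If $Q$ is bad, then either $W_{j+1}(Q)=W_j(Q)/L$, or $W_{j+1}(Q)=L$ and $Q$ is not rich. Therefore
\[
\E\bigl[W_{j+1}(Q)^m;\ Q\text{ is bad}\bigr]\le eL^{-m}+L^me^{-L}\le L^{1-m}=L_{j+2}^{-d}.\qedhere
\]
\end{proof}

Call a union of $j$-cells of a field \textbf{clean} if all of them are good. A $(j+1)$-cell that is clean and rich is good. By \eqref{e:bad} and Lemma~\ref{l:rich},
\begin{equation}\label{e:clean}
\P(\text{a given $(j+1)$-cell is clean and rich})\ge1-L^{-1}-e^{-L}\ge\tfrac12 .
\end{equation}

\section{Estimates for Keys}\label{s:keys}

It remains to prove \eqref{e:key} at level $j+1$. Fix a $(j+1)$-defect $\pi$ with core $A$ and domain $U=N_{j+1}(A)$. We take it to be a defect of $\eta$. For a defect of $\xi$, exchange the fields and reverse the sign of the translations.

\subsection{Clusters}

Join two bad $j$-cells of $\pi$ if their distance is at most $D$. The union of the cells in a connected component of this graph is a \textbf{cluster} if its distance from $A$ is at most $D$. Let $\Gamma_1,\dots,\Gamma_r$ be the clusters (possibly $r=0$). Let $b_i=n_j(\Gamma_i)$, and let $q_i$ be the number of $(j+1)$-cells that meet $\Gamma_i$.

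\begin{lemma}\label{l:cluster}
All points within distance $D$ of $\Gamma_i$ lie in $U$, and $q_i\le2^d(1+4b_i/L)$.
\end{lemma}

\begin{proof}
From any cell of $\Gamma_i$, take a shortest chain in the graph to a cell within distance $D$ of $A$. All cells of the chain but the last lie in $U\setminus A$, and so in good $(j+1)$-cells. If there were more than $k_0$ of these, the first $k_0+1$ would form a set of diameter at most $(k_0+1)(D+L)<L_{j+1}$. They would then lie in at most $2^d$ good $(j+1)$-cells, contrary to Observation~\ref{o:few}. So every point within $D$ of $\Gamma_i$ is within $(k_0+2)(D+L)\le L_{j+1}$ of $A$.

A walk around a spanning tree lists the cells of $\Gamma_i$, with repetitions, in a sequence of at most $2b_i$ terms. Split it into at most $1+4b_i/L$ runs of at most $L/2$ terms. Each run has diameter at most $(D+L)L/2<L_{j+1}$, and so meets at most $2^d$ $(j+1)$-cells.
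\end{proof}

\subsection{Constructing a Key}

The restriction $\pi_i$ of $\pi$ to $U_i=N_j(\Gamma_i)$ is a $j$-defect with core $\Gamma_i$. Let $T_i$ be the set given by Observation~\ref{o:trials} for $U_i$, so that $\#T_i\ge K/(3^db_i)^2$. Put
\[
V_i=\bigcup_{t\in T_i}(U_i-t\one),\qquad V=V_1\cup\dots\cup V_r .
\]
Every point of $V_i$ is within $KL\le H$ of $\Gamma_i$, and distinct clusters are more than $D$ apart. Hence the $V_i$ are disjoint subsets of $U$. Consider the following events for $\xi$.
\begin{itemize}
\item[$\mathcal{E}_i$:] For some $t_i\in T_i$, the field $\xi$ holds a key for $\pi_i$ on $U_i-t_i\one$, and the rest of $V_i$ is clean.
\item[$\mathcal{F}$:] The pattern of $\xi$ on $U\setminus V$ has an extension to $U$ in which every $(j+1)$-cell is clean and rich.
\end{itemize}
They depend on $\xi$ in the disjoint sets $V_1,\dots,V_r$ and $U\setminus V$, so they are independent.

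\begin{lemma}\label{l:iskey}
On $\mathcal{F}\cap\mathcal{E}_1\cap\dots\cap\mathcal{E}_r$, the pattern of $\xi$ on $U$ is a key for $\pi$.
\end{lemma}

\begin{proof}
Extend both patterns arbitrarily, and suppose that a crossing $\gamma$ of $[0,H]$ visits no bad $(j+1)$-cell outside $U$. We measure the distance from a site of $\gamma$ to a set using its $\eta$-position; its $\xi$-position is at most $H$ away from this. By $\mathcal{F}$, all bad $j$-cells of $\xi$ in $U$ lie in $V$. By \eqref{e:width},
\begin{equation}\label{e:moat}
\text{every $j$-good subpath of $\gamma$ has width at most }\sigma_jH<D/2-2H-6 .
\end{equation}

\noindent\textbf{Step 1: $\gamma$ does not come within $2H$ of any cluster.}
Consider a site of $\gamma$ within $D/2$ of $\Gamma_i$. Both its positions lie in $U$, by Lemma~\ref{l:cluster}. If it visits a bad $j$-cell of $\eta$, that cell belongs to $\Gamma_i$. If it visits a bad $j$-cell of $\xi$, that cell lies in $V_i$, because the rest of $V$ is more than $D-H>D/2+H$ away from $\Gamma_i$. By $\mathcal{E}_i$ the cell then lies in $U_i-t_i\one$. In both cases the site is within $2H$ of $\Gamma_i$.

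So the sites of $\gamma$ whose distance from $\Gamma_i$ is in $(2H,D/2]$ visit no bad $j$-cell, and by \eqref{e:moat} the path cannot traverse this range of distances in either direction. If $\gamma$ ever comes within $2H$ of $\Gamma_i$, then all of $\gamma$ is within $D/2$ of $\Gamma_i$. The only bad $j$-cells it visits are then cells of $\eta$ in $\Gamma_i$ and cells of $\xi$ in $U_i-t_i\one$. As $\gamma$ contains a crossing of $[t_i,t_i+H_j]\subseteq[0,H]$, this contradicts Observation~\ref{o:key}.

\medskip\noindent\textbf{Step 2: $\gamma$ has no $\xi$-position in $V$ and no $\eta$-position in $A$.}
The first claim follows from Step 1. For the second, consider a site of $\gamma$ within $D/2$ of $A$. Both its positions lie in $U$. A bad $j$-cell visited by it would be a cell of $\eta$ in a cluster or a cell of $\xi$ in $V$, and Step 1 excludes both. So if $\gamma$ had an $\eta$-position in $A$, then by \eqref{e:moat} all of $\gamma$ would be within $D/2$ of $A$, and $\gamma$ would be $j$-good. This contradicts \eqref{e:climb} at level $j$.

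\medskip\noindent\textbf{Step 3.}
Using $\mathcal{F}$, alter $\xi$ on $V$ so that all its $(j+1)$-cells in $U$ become good. By Step 2, $\gamma$ is still a path, and it is now $(j+1)$-good. This contradicts \eqref{e:climb} at level $j+1$, which was proved in Section~\ref{s:paths}.
\end{proof}

\subsection{The Probability of a Key}

Let $p_i$ be the probability that $\xi$ holds a key for $\pi_i$ on $U_i$.

\begin{lemma}\label{l:trials}
We have $\P(\mathcal{E}_i)\ge(1-e^{-L})\,\P(V_i\text{ is clean in }\xi)\,\min\{1,L^{2q_i}/W_j(\Gamma_i)\}$.
\end{lemma}

\begin{proof}
The patterns of $\xi$ on the $\tau=\#T_i$ translates of $U_i$ are i.i.d. Let $c>0$ be the probability that one translate is clean. Write $p_i=p'+p''$, where $p'$ is the probability of a clean key and $p''$ that of a key which is not clean. The event $\mathcal{E}_i$ occurs if all translates are clean and one holds a key, or if exactly one is not clean and it holds a key. Hence
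\begin{align*}
\P(\mathcal{E}_i)&=c^\tau\bigl(1-(1-p'/c)^\tau\bigr)+\tau p''c^{\tau-1}\\
&\ge c^\tau\bigl(1-(1-p')^\tau+\tau p''\bigr)\ \ge\ c^\tau\bigl(1-(1-p_i)^\tau\bigr).
\end{align*}
Here $c^\tau$ is the probability that $V_i$ is clean. By concavity of $x\mapsto 1-e^{-x}$,
\[
1-(1-p_i)^\tau\ge1-e^{-\tau p_i}\ge(1-e^{-L})\min\{1,\tau p_i/L\}.
\]
Finally, \eqref{e:key} at level $j$, the identity $K=L^{2^{d+1}+d+1}$ and the bound $b_i^2\le4^{b_i}$ give
\[
\frac{\tau p_i}{L}\ge\frac{K\,8^{b_i}}{9^db_i^2L\,W_j(\Gamma_i)}\ge\frac{L^{2^{d+1}}2^{b_i}}{W_j(\Gamma_i)}\ge\frac{L^{2q_i}}{W_j(\Gamma_i)}.
\]
The last step uses Lemma~\ref{l:cluster} and $L^{2^{d+3}/L}\le2$.
\end{proof}

\begin{proof}[Proof of \eqref{e:key} at level $j+1$]
Let $n=n_{j+1}(A)$, so that $U$ consists of at most $3^dn$ $(j+1)$-cells. Each of
\[
\P(\mathcal{F}),\qquad \prod_{i=1}^r\P(V_i\text{ is clean in }\xi),\qquad (1-e^{-L})^r
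\]
is at least $2^{-3^dn}$. For the first two this follows from \eqref{e:clean}, since both are at least the probability that all $(j+1)$-cells of $\xi$ in $U$ are clean and rich. For the third it follows from $r\le3^dnL^{\alpha d}$.

Let $g(x)=\min\{1,L^2/x\}$. This function is nonincreasing, and $g(x)g(y)\ge g(xy)$ for $x,y\ge1$. With $Q$ ranging over the $(j+1)$-cells of $\pi$, we get
\[
\prod_{i=1}^r\min\Bigl\{1,\frac{L^{2q_i}}{W_j(\Gamma_i)}\Bigr\}
\ge\prod_{i=1}^r\prod_Q g\bigl(W_j(\Gamma_i\cap Q)\bigr)
\ge\prod_Q g\bigl(W_j(Q)\bigr)=\frac{L^n}{W_{j+1}(A)} .
\]
The equality holds because $g(W_j(Q))$ equals $1$ if $Q$ is good and $L/W_{j+1}(Q)$ if $Q$ is bad. By Lemmas~\ref{l:iskey} and~\ref{l:trials}, $\xi$ holds a key for $\pi$ on $U$ with probability at least
\[
\P(\mathcal{F})\prod_{i=1}^r\P(\mathcal{E}_i)\ge\frac{(8^{-3^d}L)^n}{W_{j+1}(A)}\ge\frac{8^n}{W_{j+1}(A)}.\qedhere
\]
\end{proof}

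All the estimates now hold at level $j+1$. This proves Theorem~\ref{t:rec}, and with it Theorem~\ref{t:main}.

\end{document}
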